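\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\title{Liouville theorems for perturbed GJMS equations on spheres:\\
the full positive range, and negative perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study positive solutions of $P_{2s}u=P_{2s}(1)(\e u+u^{-\alpha})$ on $S^n$, where $P_{2s}$ is the GJMS operator of real order $2s>n$. We prove that they are constant for every $\e\in(0,1)$ and every $0<\alpha\le\frac{2s+n}{2s-n}$. Both ranges are optimal, and this answers a question of Hyder and Ng\^o. For the critical exponent we show that rigidity persists on an interval of negative $\e$, and that this interval is the whole half-line exactly when $2\le 2s-n\le4$. For the Hang--Yang equation $Pu+\gamma u=-u^{-7}$ on $S^3$ we prove rigidity for all $\gamma\in[-2,\frac{15}{16})\setminus\{0\}$, and we show that $-2$ cannot be replaced by any number below $-\frac{41}{16}$.
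\end{abstract}

\section{Introduction}

Let $P=\Delta^2+\frac12\Delta-\frac{15}{16}$ be the Paneitz operator of the round $S^3$. Hang and Yang \cite{HY} conjectured that for small $\gamma>0$ every positive smooth solution of
\begin{equation}\label{HY}
Pu+\gamma u=-u^{-7}\qquad\text{on }S^3
\end{equation}
is constant. This equation belongs to a larger family. For $n\ge1$ and real $s>n/2$ put
\[
p=2s-n>0,\qquad \alpha_*=\frac{2s+n}{2s-n}=\frac{2n+p}{p}>1 .
\]
The GJMS operator $P_{2s}$ of $S^n$ multiplies spherical harmonics of degree $k$ by $\Gamma(k+\frac n2+s)/\Gamma(k+\frac n2-s)$. If $p$ is not an even integer, then $P_{2s}(1)\neq0$, and the equation
\begin{equation}\label{PDE}
P_{2s}u=P_{2s}(1)\,(\e u+u^{-\alpha}),\qquad\alpha>0,
\end{equation}
is equivalent (see Section \ref{s:pre}) to
\begin{equation}\label{IE}
u=K(\e u+u^{-\alpha}),\qquad Kf(x):=c_p\int_{S^n}|x-y|^pf(y)\,d\sigma(y).
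\end{equation}
Here $|x-y|$ is the distance in $\R^{n+1}$, $\sigma$ is the uniform probability measure, and $c_p>0$ is fixed by $K1=1$. We work with \eqref{IE}, which makes sense for all $p>0$. A \emph{solution} always means a positive continuous solution.

Integrating \eqref{IE} shows that there is no solution for $\e\ge1$. For $\e<1$ there is exactly one constant solution, $(1-\e)^{-1/(\alpha+1)}$. After multiplying $u$ by a constant, \eqref{HY} becomes the case $n=3$, $p=1$, $\alpha=\alpha_*=7$, $\e=\frac{16}{15}\gamma$.

\subsection*{Previous results}

\begin{itemize}
\item Zhang \cite{Z} proved the Hang--Yang conjecture, that is, rigidity in \eqref{HY} for sufficiently small $\gamma>0$.
\item Hyder and Ng\^o \cite[Theorem 1.1]{HN} extended this to \eqref{PDE} for odd $n\ge3$, integer $s>n/2$, $0<\alpha\le\alpha_*$ and $0<\e<\e_*$, where the small number $\e_*$ comes from a compactness argument. They also treated $\e=0$, $\alpha<\alpha_*$. They posed the range $\e\in[\e_*,1)$ as an open question and left fractional orders for future work.
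\item M.~Li and Wei \cite{LW} obtained the optimal positive range $0<\gamma<\frac{15}{16}$ for \eqref{HY}. They use an Obata-type identity which is specific to the fourth order operator.
\item For $\e=0$ and $\alpha=\alpha_*$ the equation is conformally invariant. It has nonconstant solutions, classified by Y.\,Y.~Li \cite{Li}.
\end{itemize}

I know of no earlier Liouville theorem for $\alpha=\alpha_*$ and $\e<0$, apart from the explicitly solvable case $n=p=1$. The counterpart of that range for $2s=n$ is the Chang--Yang problem, whose rigidity statement was proved in \cite{GM} for $n=2$ and recently in \cite{G+} for $n\ge3$.

\subsection*{New results}

The first theorem requires no monotonicity of the nonlinearity.

\begin{thm}\label{A}
Let $n\ge1$ and $p>0$. Let $F\in C^1(0,\infty)$ be positive and satisfy
\begin{equation}\label{Fcond}
|tF'(t)|\le\alpha_*F(t)\qquad\text{for all }t>0 .
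\end{equation}
If $u$ is a nonconstant solution of $u=K(F(u))$, then $t^{\alpha_*}F(t)$ is constant on the range of $u$, and $u(x)=C(1-b\cdot x)^{p/2}$ for some $C>0$ and $0<|b|<1$.
\end{thm}

It answers the question of Hyder and Ng\^o, in all dimensions and for all real orders.

\begin{thm}\label{B}
Let $n\ge1$, $p>0$, $0\le\e<1$ and $0<\alpha\le\alpha_*$, with $(\e,\alpha)\ne(0,\alpha_*)$. Then every solution of \eqref{IE} is constant. For each $\alpha>\alpha_*$, on the other hand, \eqref{IE} has a nonconstant solution for some $\e\in(0,1)$.
\end{thm}

For $\alpha=\alpha_*$ and $\e<0$ condition \eqref{Fcond} fails, and different arguments are needed.

\begin{thm}\label{C}
Let $n\ge1$, $p>0$ and $\alpha=\alpha_*$.
\begin{enumerate}
\item[(a)] There is $\e_0=\e_0(n,p)>0$ such that every solution of \eqref{IE} with $-\e_0<\e<0$ is constant.
\item[(b)] One can take $\e_0=\infty$ if and only if $2\le p\le4$.
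\end{enumerate}
\end{thm}

For example, for the GJMS operator of order $n+3$ on an odd-dimensional sphere, the critical equation has no nonconstant solution for any real $\e\ne0$. For the original equation we obtain an explicit range.

\begin{thm}\label{D}
\begin{enumerate}
\item[(a)] If $-2\le\gamma<\frac{15}{16}$ and $\gamma\neq0$, the only positive smooth solution of \eqref{HY} is $u\equiv(\frac{15}{16}-\gamma)^{-1/8}$.
\item[(b)] For every $\eta>0$ there is $\gamma\in(-\frac{41}{16}-\eta,-2)$ for which \eqref{HY} has a nonconstant positive smooth solution.
\end{enumerate}
\end{thm}

Thus the left endpoint of the rigidity interval of \eqref{HY} lies in $[-2.5625,-2]$. Its exact value is not determined here.

\subsection*{Methods}

Theorem \ref{A} uses the comparison formula from the method of moving spheres \cite{Li,JLX}. The new point is to treat all spheres of a given radius at once, through a two-point quantity which is unchanged under $v\mapsto1/v$. This symmetry makes the sign of $F'$ irrelevant. The competition between the increasing term $\e u$ and the decreasing term $u^{-\alpha}$ is what forced $\e$ to be small in \cite{Z,HN}.

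Theorem \ref{C} combines a Perron--Frobenius argument with the Kazdan--Warner identity, which also provides the last step in \cite{HY,Z}. Theorem \ref{D} uses the identity of Gursky, V\'etois and Case \cite{Gu,V,Ca}, as \cite{LW} does. For $\gamma<0$ the $Q$-curvature of $u^{-4}g_{S^3}$ has no a priori sign, and the main new step is a lower bound for its scalar curvature.

\section{Preliminaries}\label{s:pre}

Unmarked integrals are over $S^n$ with respect to $\sigma$, and $\bar f=\int f$.

The gradient of the kernel of $K$ is bounded by $C|x-y|^{p-1}$, which is uniformly integrable. Hence $K$ maps $C^0$ boundedly into $C^1$. Since $K$ commutes with rotations, it maps $C^k$ into $C^{k+1}$, and solutions of \eqref{IE} are smooth.

By the Funk--Hecke formula, $K$ multiplies spherical harmonics of degree $k$ by
\begin{equation}\label{kappa}
\kappa_k=\prod_{i=0}^{k-1}\frac{i-p/2}{i+n+p/2}.
\end{equation}
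So $K=P_{2s}(1)P_{2s}^{-1}$ when $p$ is not an even integer, which gives the equivalence of \eqref{PDE} and \eqref{IE}. Note that $\kappa_1=-1/\alpha_*$, that $\kappa_k\to0$, and that $|\kappa_{k+1}|<|\kappa_k|$ whenever $\kappa_k\ne0$.

\begin{lem}[Kazdan--Warner identity]\label{KW}
If $u$ solves \eqref{IE} with $\alpha=\alpha_*$ and $\e\ne0$, then $\int x\,u^2=0$.
\end{lem}

\begin{proof}
Let $\ell(x)=e\cdot x$ and $X=\nabla\ell$, so that $\dv X=-n\ell$. For $x\neq y$,
\[
(X_x+X_y)|x-y|^p=-\tfrac p2\,(\ell(x)+\ell(y))\,|x-y|^p .
\]
Put $f=\e u+u^{-\alpha_*}$. Integrating against $f(x)f(y)$ gives $\int f\,Xu=-\frac p2\int\ell fu$. Also $f\,Xu=XG$ with $G=\frac\e2u^2-\frac p{2n}u^{1-\alpha_*}$, so $\int f\,Xu=n\int\ell G$. Therefore
\[
0=\int\ell\,\big(nG+\tfrac p2fu\big)=\tfrac{n+p}2\,\e\int\ell u^2 .\qedhere
\]
\end{proof}

\begin{lem}\label{bif}
Let $\alpha>0$ and $\kappa_k<0$. Then every neighbourhood of $\e_k=(\alpha+1/\kappa_k)/(\alpha+1)$ contains an $\e$ for which \eqref{IE} has a nonconstant solution.
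\end{lem}

\begin{proof}
We have $\e_k<1$. For $\e<1$ the substitution $u=(1-\e)^{-1/(\alpha+1)}U$ turns \eqref{IE} into
\[
\Phi(\e,U):=U-K\big(\e U+(1-\e)U^{-\alpha}\big)=0 .
\]
Consider $\Phi$ near $U=1$ in the space of continuous functions depending only on $x_{n+1}$. It is smooth, $\Phi(\e,1)=0$, and $D_U\Phi(\e,1)=I-((1+\alpha)\e-\alpha)K$. At $\e=\e_k$ this operator is $I-K/\kappa_k$. Since $K$ is compact and the nonzero $\kappa_i$ are distinct, its kernel is spanned by the zonal harmonic $Y_k$ and its range is $Y_k^\perp$. Finally $\partial_\e D_U\Phi(\e_k,1)Y_k=-(1+\alpha)\kappa_kY_k$ is not in the range. The Crandall--Rabinowitz theorem \cite{CR} gives solutions $U=1+tY_k+o(t)$ with $\e(t)\to\e_k$ as $t\to0$.
\end{proof}

\section{A two-point principle: proof of Theorems \ref{A} and \ref{B}}

For a positive function $v$ on $S^n$ define
\[
[v]=\sup_{x\ne y}\frac1{|x-y|}\left|\sqrt{\frac{v(x)}{v(y)}}-\sqrt{\frac{v(y)}{v(x)}}\right|
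=\sup_{x\neq y}\frac{2\sinh\big(\frac12|\log v(x)-\log v(y)|\big)}{|x-y|}.
\]

\begin{prop}\label{key}
Let $g$ be positive and continuous on $S^n$, and put $f=g^{-(n+p/2)}$, $u=Kf$ and $v=u^{2/p}$. Suppose that $v$ is nonconstant and $[g]\le[v]$. Then there are $C>0$ and $a\in\R^{n+1}$ with $|a|>1$ such that
\[
v(x)=C(|a|^2-a\cdot x),\qquad\text{and}\qquad \frac{g(-e)}{g(e)}=\frac{v(-e)}{v(e)}\quad\text{for }e=\frac a{|a|}.
\]
\end{prop}

\begin{proof}
Since $v$ is positive, $C^1$ and nonconstant, $M:=[v]$ lies in $(0,\infty)$. Put $\rho=1/M$.

\emph{Step 1: all inversions of radius $\rho$.}
Let $a\in\R^{n+1}$ be any point with $|a|^2=1+\rho^2$. Set
\[
q(x)=\frac{\rho^2}{|x-a|^2},\qquad Rx=a+q(x)(x-a),\qquad \delta(x)=\frac{\rho^2-|x-a|^2}{\rho}.
\]
The inversion $R$ maps $S^n$ onto itself with Jacobian $q^n$. It exchanges the open cap $\Sigma=\{x\in S^n:q>1\}=\{\delta>0\}$ with $\{q<1\}$, and fixes $\partial\Sigma$ pointwise. We use the elementary identities
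\begin{gather}
q(Rx)=1/q(x),\qquad |Rx-Ry|^2=q(x)q(y)|x-y|^2,\label{i1}\\
q(y)^{-1}|x-Ry|^2=|x-y|^2+\delta(x)\delta(y),\label{i2}\\
M|x-Rx|=\big|q(x)^{1/2}-q(x)^{-1/2}\big|.\label{i3}
\end{gather}
Define $u_R=q^{-p/2}\,u\circ R$, $f_R=q^{n+p/2}f\circ R$ and $h=f_R-f$. By \eqref{i3} and $[g]\le M$, we have $g(Rx)\le q(x)g(x)$ for $x\in\Sigma$. This says that
\[
h\ge0\quad\text{on }\Sigma .
\]
By \eqref{i1} and a change of variables, $u_R=Kf_R$, so $u-u_R=-Kh$. Also $q^{n+p/2}h\circ R=-h$. Map the part of the integral over $\{q<1\}$ back to $\Sigma$ and use \eqref{i2}. This gives
\begin{equation}\label{cmp}
(u-u_R)(x)=c_p\int_\Sigma\Big[\big(|x-y|^2+\delta(x)\delta(y)\big)^{p/2}-|x-y|^p\Big]h(y)\,d\sigma(y).
\end{equation}

Suppose that $h\not\equiv0$ on $\Sigma$. Then $u>u_R$ on $\Sigma$. At $x_0\in\partial\Sigma$, Fatou's lemma gives
\[
\liminf_{\Sigma\ni x\to x_0}\frac{(u-u_R)(x)}{\delta(x)}\ge\frac{p\,c_p}2\int_\Sigma|x_0-y|^{p-2}\delta(y)h(y)\,d\sigma(y)>0 .
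\]
On $\partial\Sigma$ we have $\partial_\nu\delta=2$, where $\nu$ is the inward unit normal. Hence the $C^1$ function
\[
W=\tfrac2p\log(u/u_R)=\log v+\log q-\log v\circ R
\]
satisfies
\begin{equation}\label{strict}
W>0\ \text{ on }\Sigma,\qquad\partial_\nu W>0\ \text{ on }\partial\Sigma .
\end{equation}

\emph{Step 2: an inversion for which \eqref{strict} fails.}
We always have $|\nabla\log v|\le M$. A maximizing sequence of pairs for $[v]$ has a convergent subsequence, so one of the following two cases occurs.

(i) The supremum is attained at a pair $x_0\ne y_0$, labelled so that $r=v(y_0)/v(x_0)>1$. Then $M|x_0-y_0|=(r-1)/\sqrt r$. Take $a=(rx_0-y_0)/(r-1)$. Then $y_0-a=r(x_0-a)$ and
\[
|a|^2-1=r|x_0-a|^2=\frac{r|x_0-y_0|^2}{(r-1)^2}=\rho^2 .
\]
So $q(x_0)=r$ and $Rx_0=y_0$. Thus $x_0\in\Sigma$ and $W(x_0)=0$.

(ii) There is $x_0$ with $\nabla\log v(x_0)=-M\nu$ for a unit tangent vector $\nu$. Take $a=x_0+\rho\nu$. Then $|a|^2=1+\rho^2$, $x_0\in\partial\Sigma$, and $\nu$ is the inward normal there. Moreover $dR_{x_0}\nu=-\nu$ and $\partial_\nu\log q(x_0)=2M$. Thus $\partial_\nu W(x_0)=-M+2M-M=0$.

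In both cases \eqref{strict} fails. For this $a$ we conclude that $h\equiv0$ on $\Sigma$, hence on $S^n$, and so $u_R=u$. That is,
\begin{equation}\label{inv}
g\circ R=q\,g,\qquad v\circ R=q\,v\qquad\text{on }S^n .
\end{equation}
Since $Re=-e$, this proves the second assertion.

\emph{Step 3: identification of $v$.}
Fix $x$ with $q=q(x)\neq1$, and let $y=Rx$. By the definition of $M$,
\[
\frac{v(z)}{v(y)}+\frac{v(y)}{v(z)}-M^2|z-y|^2\le2\qquad\text{for all }z\in S^n .
\]
By \eqref{i3} and \eqref{inv}, equality holds at $z=x$, so the gradient in $z$ vanishes there. Writing $\top$ for the projection onto $T_xS^n$, we get
\[
(q^{-1}-q)\nabla\log v(x)=-2M^2y^\top=2M^2(q-1)a^\top .
\]
Therefore
\[
\nabla\log v(x)=-\frac{2a^\top}{\rho^2+|x-a|^2}=\nabla\log(|a|^2-a\cdot x).
\]
By continuity this holds on all of $S^n$, which proves the first assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
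Put $v=u^{2/p}$ and $g=F(u)^{-2/(2n+p)}$. By \eqref{Fcond},
\[
|\log g(x)-\log g(y)|\le\frac{2\alpha_*}{2n+p}\,|\log u(x)-\log u(y)|=|\log v(x)-\log v(y)| .
\]
So $[g]\le[v]$, and Proposition \ref{key} gives the form of $u$, with $b=a/|a|^2$. It also shows that $u^{\alpha_*}F(u)=(v/g)^{n+p/2}$ takes the same value at $e$ and $-e$. These are the minimum and maximum points of $u$. By \eqref{Fcond} the function $t^{\alpha_*}F(t)$ is nondecreasing, so it is constant on $[\min u,\max u]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
For $F(t)=\e t+t^{-\alpha}$, the quotient $tF'/F$ is a convex combination of $1$ and $-\alpha$, so \eqref{Fcond} holds. Since $(\e,\alpha)\ne(0,\alpha_*)$, the function $t^{\alpha_*}F(t)$ is strictly increasing. By Theorem \ref{A}, every solution is constant. If $\alpha>\alpha_*$, apply Lemma \ref{bif} with $k=1$, noting that $\e_1=(\alpha-\alpha_*)/(\alpha+1)\in(0,1)$.
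\end{proof}

\section{Negative perturbations: proof of Theorem \ref{C}}

In this section $\alpha=\alpha_*$ and $\e<0$. Put $\kappa^-=\sup_{k\ge2}(-\kappa_k)$. By \eqref{kappa},
\begin{equation}\label{gap}
0\le\kappa^-\le|\kappa_2|<1/\alpha_* .
\end{equation}

\begin{lem}\label{refl}
Let $u$ solve \eqref{IE}, and put $\Lambda=-\e+\alpha_*(\min u)^{-\alpha_*-1}$. If $\kappa^-\Lambda<1$, then $u$ is constant.
\end{lem}

\begin{proof}
Fix a unit vector $e$. Let $x\mapsto x'$ be the reflection in $e^\perp$, let $H=\{x\in S^n:e\cdot x>0\}$, and let $w(x)=u(x)-u(x')$. With $F(t)=\e t+t^{-\alpha_*}$, put
\[
m(x)=-\int_0^1F'\big(tu(x)+(1-t)u(x')\big)\,dt .
\]
Then $0<m\le\Lambda$, $m(x')=m(x)$, and $w=-K(mw)$.

Consider the compact self-adjoint operator $T=-\sqrt m\,K\sqrt m$ on the $L^2$ functions that are odd under the reflection. Identify this space with $L^2(H)$. Then $T$ has the kernel
\[
c_p\sqrt{m(x)m(y)}\,\big(|x-y'|^p-|x-y|^p\big)>0,\qquad x,y\in H .
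\]
If $\phi$ is odd and $\sqrt m\,\phi\perp e\cdot x$, then $\sqrt m\,\phi$ contains no harmonics of degree $0$ or $1$. Hence $\langle T\phi,\phi\rangle\le\kappa^-\Lambda\|\phi\|_2^2$ on a subspace of codimension one. So $T$ has at most one eigenvalue in $[1,\infty)$.

Suppose that $w\not\equiv0$. Then $\phi=\sqrt m\,w$ satisfies $T\phi=\phi$, so $\phi$ maximizes the Rayleigh quotient of $T$. It cannot change sign on $H$, since otherwise $|\phi|\in L^2(H)$ would have a larger quotient. Consequently
\[
\int(e\cdot x)\,u^2=\int_H(e\cdot x)\,w(x)\,\big(u(x)+u(x')\big)\,d\sigma\ne0,
\]
contradicting Lemma \ref{KW}. Thus $u$ is invariant under every reflection, and so it is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
(b) If $2\le p\le4$, then $\kappa_k\ge0$ for all $k\ge2$. So $\kappa^-=0$, and Lemma \ref{refl} applies to every solution. If $p<2$ then $\kappa_2<0$, and if $p>4$ then $\kappa_3<0$. In either case $1/\kappa_k<-\alpha_*$ for that $k$. Hence $\e_k<0$, and Lemma \ref{bif} gives nonconstant solutions with $\e<0$.

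(a) Suppose that $u_i$ are nonconstant solutions with parameters $\e^{(i)}\uparrow0$. Put $U_i=u_i/\bar u_i$ and $\mu_i=U_i^{-\alpha_*}/\int U_i^{-\alpha_*}$. Integrating \eqref{IE} gives
\begin{equation}\label{mean}
(1-\e^{(i)})\,\bar u_i^{\,\alpha_*+1}=\int U_i^{-\alpha_*},
\qquad\text{and hence}\qquad
U_i=\e^{(i)}KU_i+(1-\e^{(i)})K\mu_i .
\end{equation}
Along a subsequence, the probability measures $\mu_i\,d\sigma$ converge weakly to a probability measure $\mu$. The kernel is continuous and $KU_i\le2^pc_p$, so $U_i$ converges uniformly to
\[
U(x)=c_p\int|x-y|^p\,d\mu(y).
\]
By Lemma \ref{KW}, $\int xU^2=0$. In particular $U$ is not a strictly monotone function of $e\cdot x$ for any $e$.

If $U(x_0)=0$, then $\mu=\delta_{x_0}$ and $U=c_p|x-x_0|^p$, which has just been excluded. So $U>0$, and $U=K(CU^{-\alpha_*})$ for some $C>0$. The nonconstant solutions in Theorem \ref{A} are excluded for the same reason. Hence $U\equiv1$. By \eqref{mean}, $u_i\to1$ uniformly, so the numbers $\Lambda$ in Lemma \ref{refl} tend to $\alpha_*$. By \eqref{gap} and that lemma, $u_i$ is constant for large $i$, a contradiction.
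\end{proof}

\section{The Paneitz equation on $S^3$: proof of Theorem \ref{D}}

Now $n=3$ and $p=1$. We have $c_1=15\pi/64$ and $KP=-\frac{15}{16}I$. The eigenvalues of $P$ are
\[
\lambda_k=\big((k+1)^2-\tfrac14\big)\big((k+1)^2-\tfrac94\big),\qquad\lambda_0=-\tfrac{15}{16},\quad\lambda_1=\tfrac{105}{16}.
\]
The case $\gamma>0$ of part (a) is contained in Theorem \ref{B}. In Sections \ref{s:1}--\ref{s:3} we assume $\lambda:=-\gamma\in(0,2]$. We rescale a given solution so that
\begin{equation}\label{norm}
\bar u=1,\qquad Pu=\lambda u-C_0u^{-7},\qquad C_0>0 .
\end{equation}
Expand $u=1+u_1+u_2+\cdots$ in spherical harmonics. Write $u_1=\beta\ell$, where $\beta\ge0$, $\ell=e\cdot x$ and $|e|=1$.

\subsection{The first harmonic is small}\label{s:1}

\begin{lem}\label{beta}
$\beta<0.026$.
\end{lem}

\begin{proof}
By \eqref{norm}, $(P-\lambda)u=-(\lambda+\frac{15}{16})\mu$ for a probability density $\mu$. The reproducing kernel of the harmonics of degree $k$ is bounded by their dimension $(k+1)^2$. So the degree $k$ part of $\mu$ has $L^2$ norm at most $k+1$. With $N=k+1$, it follows that for $k\ge2$
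\[
\|u_k\|_2\le a_k:=\frac{(2+\frac{15}{16})(k+1)}{\lambda_k-2}=\frac{47N}{16N^4-40N^2-23}.
\]
Here $a_2=\frac{141}{913}<0.155$, $a_3=\frac{188}{3433}<0.055$, $a_4=\frac{235}{8977}<0.027$, and $a_k\le3.3N^{-3}$ for $N\ge5$. Since $N^{-3}(N+1)^{-3}\le\frac15\big(N^{-5}-(N+1)^{-5}\big)$,
\[
\sum_{k\ge2}a_ka_{k+1}<0.155\cdot0.055+0.055\cdot0.027+\frac{3.3^2}{5^6}<0.0108 .
\]

Let $\ell=\cos\theta$. Use the orthonormal basis obtained by normalizing $\sin^i\theta\,C^{(i+1)}_{k-i}(\cos\theta)\,Y$, where $0\le i\le k$ and $Y$ runs over an orthonormal basis of the degree $i$ harmonics on $S^2$. By the Gegenbauer recurrence, multiplication by $\ell$ couples only elements with the same $Y$ and consecutive degrees $k,k+1$. The matrix entry is
\[
\frac12\Big(1-\frac{i(i+1)}{(k+1)(k+2)}\Big)^{1/2}\le\frac12 .
\]
Hence $|\int\ell u_ku_{k+1}|\le\frac12\|u_k\|_2\|u_{k+1}\|_2$. Lemma \ref{KW} and $\int\ell^2=\frac14$ now give
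\[
0=\frac12\int\ell u^2=\frac\beta4+\sum_{k\ge1}\int\ell u_ku_{k+1}\ge\frac\beta4-\frac\beta4a_2-\frac{0.0108}2 .
\]
So $\beta\le0.0216/0.845<0.026$.
\end{proof}

\subsection{A lower bound for the scalar curvature}\label{s:2}

For a point $x\in S^3$ and a vector $\tau\in T_xS^3$, consider the linear functional
\[
\mathcal D\psi=\big(\Delta\psi+\psi-2\tau\cdot\nabla\psi+\tfrac12|\tau|^2\psi\big)(x).
\]
If $\psi(x)>0$, its minimum over $\tau$ is $\Delta\psi+\psi-2|\nabla\psi|^2/\psi$.

\begin{lem}\label{cone}
Let $\nu$ be a probability measure on $S^3$ with smooth density and $\int y\,d\nu(y)=0$. Then $w(x)=\int|x-y|\,d\nu(y)-1$ satisfies $\mathcal Dw\ge0$ for all $x$ and $\tau$.
\end{lem}

\begin{proof}
Write $\langle\cdot\rangle$ for the $\nu$-average in $y$. Put $S=\frac12|x-y|$, $V=\nabla_x|x-y|$ and $N=V-S\tau$. For $y\neq\pm x$ we have $0<S<1$ and
\[
|V|^2=1-S^2,\qquad\Delta_x|x-y|=\frac1S-\frac52S .
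\]
The last formula also holds in the sense of distributions. The hypothesis on $\nu$ gives $\langle S^2\rangle=\frac12$ for every $x$, and differentiating gives $\langle SV\rangle=0$. Hence $\langle|N|^2\rangle=\frac12+\frac12|\tau|^2$ and $\langle N\cdot V\rangle=\frac12$. It follows that
\[
\mathcal Dw=\Big\langle\frac{|N|^2}S+\frac S2\Big\rangle-1-\frac{|\tau|^2}2
=\Big\langle\frac{1-S}S|N|^2-N\cdot V+\frac S2\Big\rangle .
\]
Completing the square,
\[
\frac{1-S}S|N|^2-N\cdot V\ge-\frac{S|V|^2}{4(1-S)}=-\frac{S(1+S)}4 .
\]
Thus $\mathcal Dw\ge\frac14\langle S-S^2\rangle\ge0$.
\end{proof}

\begin{prop}\label{scal}
$u\Delta u+u^2\ge2|\nabla u|^2$ on $S^3$.
\end{prop}

\begin{proof}
Let $\phi=u-u_1$ and $M=\max\phi$. Then $M\ge1>\beta$. By \eqref{norm} and $0<\lambda\le2$,
\[
P\phi\le\lambda\phi-(\lambda_1-\lambda)u_1\le\lambda M+(\lambda_1-\lambda)\beta\le2M+\tfrac{73}{16}\beta .
\]
Put $B=(32M+73\beta)/15$ and $h=B-\frac{16}{15}P\phi$. Then $h\ge0$, $\bar h=B+1$, $h$ has no first harmonic, and $Kh=B+\phi$. So $d\nu=h\,d\sigma/(B+1)$ satisfies the hypotheses of Lemma \ref{cone}, and
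\begin{equation}\label{rep}
\phi(x)=c_1(B+1)\int|x-y|\,d\nu(y)-B .
\end{equation}
By Cauchy--Schwarz the integral is at most $\sqrt2$. Since $\sqrt2c_1<1.0414$, we get $M\le1.0414+0.0414B$. Together with Lemma \ref{beta} this gives
\[
15B=32M+73\beta\le35.23+1.33B,\qquad\text{so}\qquad B<2.58 .
\]
Since $c_1>0.7363$, the constant $c=c_1(B+1)-B$ satisfies
\[
c>0.7363-0.2637\cdot2.58>0.055>2\beta .
\]

By \eqref{rep}, $u=c_1(B+1)w+\psi$, where $w$ is as in Lemma \ref{cone} and $\psi=c+\beta\ell>0$. Using $\Delta\ell=-3\ell$ and $|\nabla\ell|^2=1-\ell^2$, we find
\[
\psi(\Delta\psi+\psi)-2|\nabla\psi|^2=c^2-c\beta\ell-2\beta^2\ge(c-2\beta)(c+\beta)>0 .
\]
Hence $\mathcal D\psi\ge0$. By Lemma \ref{cone} and linearity, $\mathcal Du\ge0$ for all $x$ and $\tau$. Minimizing over $\tau$ proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{D}(a)}\label{s:3}

All derivatives, norms and integrals refer to the round metric unless marked otherwise. Put
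\[
v=u^2,\qquad\xi=\frac{\nabla v}v,\qquad E=\nabla^2v-\frac{\Delta v}3g_{S^3},\qquad j=\frac32+\frac{\Delta v}v-\frac32|\xi|^2,
\]
\[
J=v^2j,\qquad Z=\frac{\nabla J}v,\qquad\Theta=E\xi,\qquad D=\nabla(\Delta v+3v).
\]
In terms of $u$, $j=\frac32+2u^{-2}(u\Delta u-2|\nabla u|^2)$. So Proposition \ref{scal} says that
\begin{equation}\label{jlow}
j\ge-\tfrac12 .
\end{equation}
The Ricci identity and direct differentiation give
\begin{equation}\label{div}
\dv E=\tfrac23D,\qquad Z=D-3\Theta,\qquad\dv(v^{-2}E)=\tfrac23v^{-2}Z .
\end{equation}

The metric $g=u^{-4}g_{S^3}=v^{-2}g_{S^3}$ has scalar curvature $R_g=4J$ and trace-free Ricci tensor $E/v$. Its $Q$-curvature is therefore
\[
Q=-\tfrac14\Delta_gR_g-2|\mathrm{Ric}_g|_g^2+\tfrac{23}{32}R_g^2=-v^3\dv Z-2v^2|E|^2+\tfrac56J^2 .
\]
By conformal covariance and \eqref{norm}, we also have $Q=-2u^7Pu=2C_0-2\lambda v^4$.

We now derive the identity of \cite{Gu,V,Ca} in the form we need. Let
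\[
\omega=v^3\dv(v^{-3}\nabla v)=v\big(j-\tfrac32-\tfrac32|\xi|^2\big).
\]
Then $\nabla\omega=Z-3\Theta-2j\nabla v$. Integrating by parts,
\begin{align*}
8\lambda\int|\nabla v|^2=-\int v^{-3}\nabla Q\cdot\nabla v
&=\int\Big(Z\cdot\nabla\omega-2|E|^2\frac\omega v-\frac53\,jZ\cdot\nabla v\Big)\\
&=\int\Big(|Z|^2-3Z\cdot\Theta-\frac{11}3\,jZ\cdot\nabla v+\big(3+3|\xi|^2-2j\big)|E|^2\Big).
\end{align*}
By the last formula in \eqref{div},
\[
\int jZ\cdot\nabla v=\frac32\int J\,\dv(v^{-2}E)\cdot\nabla v=-\frac32\int\big(Z\cdot\Theta+j|E|^2\big).
\]
Hence
\begin{equation}\label{obata}
8\lambda\int|\nabla v|^2=\int\Big(|Z|^2+\frac52Z\cdot\Theta+3|\xi|^2|E|^2+\Big(3+\frac72j\Big)|E|^2\Big).
\end{equation}

Since $E$ is symmetric and trace-free, $|\Theta|^2\le\frac23|\xi|^2|E|^2$. Substituting $Z=D-3\Theta$, we get
\[
|Z|^2+\tfrac52Z\cdot\Theta+3|\xi|^2|E|^2\ge|D|^2-\tfrac72D\cdot\Theta+6|\Theta|^2\ge\tfrac{47}{96}|D|^2 .
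\]
By \eqref{jlow}, $3+\frac72j\ge\frac54$. By Lemma \ref{KW}, $v$ has no first harmonic, and $-\Delta-3\ge5$ on harmonics of degree at least $2$. Therefore
\[
\int|D|^2\ge25\int|\nabla v|^2,\qquad\int|E|^2=-\frac23\int D\cdot\nabla v\ge\frac{10}3\int|\nabla v|^2 .
\]
Inserting these bounds into \eqref{obata} gives
\[
8\lambda\int|\nabla v|^2\ge\Big(\frac{47}{96}\cdot25+\frac54\cdot\frac{10}3\Big)\int|\nabla v|^2=\frac{525}{32}\int|\nabla v|^2 .
\]
Since $8\lambda\le16<\frac{525}{32}$, the function $v$ is constant. \qed

\subsection{Proof of Theorem \ref{D}(b)}

Let $\mathcal E(u)=\int\big((\Delta u)^2-\frac12|\nabla u|^2-\frac{15}{16}u^2\big)$. Then $\mathcal E(u)+\int u^2$ is equivalent to the squared $H^2$ norm. Also $\mathcal E(u)>-\frac{15}{16}\int u^2$ for nonconstant $u$.

Let $\theta$ be the distance from a pole. The function $\sin\theta$ lies in $H^2(S^3)$ and is even under $x\mapsto-x$. From $\Delta\sin\theta=2/\sin\theta-3\sin\theta$, $\int\sin^{-2}\theta=2$ and $\int\sin^2\theta=\frac34$ we obtain
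\[
\mathcal E(\sin\theta)=\frac{11}4-\frac18-\frac{45}{64}=\frac{41}{16}\int\sin^2\theta .
\]
For $t>0$ let $\phi_t=(t+\sin\theta)/\|t+\sin\theta\|_2$ and $N_t=\int\phi_t^{-6}>1$. As $t\to0$ we have $\mathcal E(\phi_t)\to\frac{41}{16}$ and $N_t\to\infty$.

Minimize $\mathcal E$ over the positive even $u\in H^2(S^3)$ with $\int u^2=1$ and $\int u^{-6}=N_t$. A minimizing sequence is bounded in $H^2\subset C^{1/2}$. So a subsequence converges, weakly in $H^2$ and uniformly, to some $u\ge0$ with $\int u^{-6}\le N_t$. If $u(x_0)=0$, then $u^{-6}\ge C|x-x_0|^{-3}$ with $C>0$, which is not integrable. Hence $u>0$, both constraints pass to the limit, and $u$ is a minimizer.

Since $N_t>1$, $u$ is nonconstant, so $u$ and $u^{-7}$ are linearly independent. There are thus Lagrange multipliers $\gamma_t,C_t$ with
\[
Pu+\gamma_tu=-C_tu^{-7}.
\]
Indeed, this holds against even test functions by minimality, and against odd ones by parity. By elliptic regularity $u$ is smooth. Testing with $1$ and with $u$ gives $(\frac{15}{16}-\gamma_t)\bar u=C_t\int u^{-7}$ and $\mathcal E(u)+\gamma_t=-C_tN_t$. Therefore
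\[
0<\mathcal E(u)+\tfrac{15}{16}=\big(\tfrac{15}{16}-\gamma_t\big)(1-\zeta_t),\qquad
0<\zeta_t:=\frac{\bar uN_t}{\int u^{-7}}\le N_t^{-1/6}<1,
\]
where we used $\bar u\le1$ and $\int u^{-7}\ge N_t^{7/6}$. It follows that $\gamma_t<\frac{15}{16}$ and $C_t>0$. Since $\mathcal E(u)\le\mathcal E(\phi_t)$ and $\zeta_t\to0$, it also follows that
\[
\liminf_{t\to0}\gamma_t\ge-\tfrac{41}{16}.
\]

The function $C_t^{-1/8}u$ is a nonconstant even solution of \eqref{HY} with $\gamma=\gamma_t$. By Theorem \ref{A}, no nonconstant solution with $\gamma=0$ is even. So part (a) forces $\gamma_t<-2$. Taking $t$ small completes the proof. \qed

\end{document}
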